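\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\title{Nearly Tight Bounds for Boolean Matrix Multiplication With Row Unions and Partitions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Boolean Matrix Multiplication With Row Unions and Partitions}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Circuit complexity}
\keywords{Boolean matrix multiplication, combinatorial algorithms, lower bounds}
\nolinenumbers
\hideLIPIcs

\usepackage{amsmath,amssymb,booktabs}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{question}{Question}
\crefname{claim}{Claim}{Claims}

\newcommand{\W}{\mathcal W}
\newcommand{\gates}{\mathsf{gates}}
\newcommand{\price}{\mathsf{price}}
\newcommand{\block}{\mathsf{block}}
\newcommand{\In}{\mathsf{In}}

\begin{document}

\maketitle

\begin{abstract}
  A~witness for the Boolean product $PQ$ is a~circuit that assembles the rows of $PQ$ from those of~$Q$ by cutting rows into intervals, taking unions, and concatenating.
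  Every gate costs one unit, and every union additionally costs the number of ones in its sparser operand, unless the same union of strings has already been paid for.
  Das, Koucký, and Saks [STACS '18] introduced this model of combinatorial algorithms.
  They proved a~lower bound of $n^{7/3}/2^{O(\sqrt{\log n})}$ when all cuts come before all unions and all unions before all concatenations.
  Without this restriction, they left open whether quadratic cost always suffices.

  We determine the worst-case cost of both variants up to a~factor $O((\log \log n)^2)$. We show that
  \begin{itemize}
  \item some pairs of $n \times n$ matrices require cost $\Omega(n^3/\log^3 n)$, even when the three operations are interleaved arbitrarily;
  \item every pair has a~witness of cost $O(n^3 (\log \log n)^2/\log^3 n)$, even under the above restriction;
  \item if only unions are allowed, the worst-case cost is $\Theta(n^3/\log n)$.
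  \end{itemize}
  In particular, the model admits no truly subcubic Boolean matrix multiplication.
\end{abstract}

\section{Introduction}\label{sec:intro}

Since the Four Russians algorithm~\cite{ADKF70}, whose word-parallel version multiplies two $n \times n$ Boolean matrices in time $O(n^3/\log^2 n)$, much effort has gone into \emph{combinatorial} algorithms for \textsc{Boolean Matrix Multiplication}.
Further logarithmic factors were saved by Bansal and Williams~\cite{BW12}, Chan~\cite{Chan15}, and Yu~\cite{Yu18}.
The first superpolylogarithmic saving is due to Abboud, Fischer, Kelley, Lovett, and Meka~\cite{AFKLM24}, and the record is now $n^3/2^{\Omega(\sqrt{\log n})}$~\cite{CLW26}.
It is conjectured that no combinatorial algorithm runs in time $O(n^{3-\varepsilon})$ for a~constant $\varepsilon>0$, and many conditional lower bounds rest on this conjecture; see~\cite{VW18}.
As the word ``combinatorial'' has no accepted definition, unconditional results are only available in specific models.

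The earliest such model is Angluin's~\cite{Angluin76}.
Row $a$ of the product $PQ$ is the union (that is, the bitwise OR) of the rows of $Q$ selected by row $a$ of~$P$, and one counts the unions needed to form all these rows.
Angluin showed that $\Omega(n^2/\log n)$ unions may be needed.
Her count ignores two natural savings.
The same two strings may be united many times, in which case the result can be looked up.
Besides, rows can be cut into short pieces, among which such repetitions are far more frequent.

Das, Koucký, and Saks~\cite{DKS18} designed a~model that allows both savings.
A~\emph{witness} for $PQ$ is a~circuit whose \emph{partition} gates extract an interval of a~row, whose \emph{union} gates unite two pieces lying on the same interval, and whose \emph{concatenation} gates glue pieces back together.
Its \emph{cost} is its number of gates plus its \emph{price}: each distinct union of two strings is charged, only once, the number of ones of the sparser string.
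The witness may depend on $P$ and $Q$ in an arbitrary way, and finding it is free.
It is \emph{structured} if it first partitions, then unites, and finally concatenates.
The formal definitions are in \cref{sec:prelim}.

The Four Russians algorithm gives structured witnesses of cost $O(n^3/\log^2 n)$, and the main result of~\cite{DKS18} is that structured witnesses may require cost $n^{7/3}/2^{O(\sqrt{\log n})}$.
This leaves a~polynomial gap.
For general witnesses the gap is wider: it is pointed out in~\cite[Section~1.1]{DKS18} that interleaving the three operations might bring the cost down to quadratic on all matrices, and that the authors could not exclude this.
We show that the cost is nearly cubic in both cases.

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
  For every large enough $n$, there are $n \times n$ Boolean matrices $P$ and $Q$ such that every witness for $PQ$, structured or not, has cost $\Omega(n^3/\log^3 n)$.
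  This remains true if the price of the witness is divided by $\log n$.
\end{restatable}

The second sentence means that the bound survives when unions are also granted word-level parallelism.
The exponent of the logarithm cannot be improved.

\begin{restatable}{theorem}{upperthm}\label{thm:upper}
  For all $n \times n$ Boolean matrices $P$ and $Q$, there is a~structured witness for $PQ$ of cost $O(n^3 (\log \log n)^2/\log^3 n)$.
\end{restatable}

Thus, by \cref{thm:lower,thm:upper}:

\begin{corollary}\label{cor:tight}
  The worst-case cost of an $n \times n$ Boolean product is $n^3/(\log n)^{3-o(1)}$, both for structured witnesses and for general ones.
\end{corollary}

The proof of \cref{thm:lower} goes as follows.
We take $n$ random sets $F_1,\ldots,F_n$ of size $O(\log n)$ in a~universe of size $\Theta(\log^2 n)$.
A~constant fraction of the pairs $F_a,F_b$ are disjoint, yet each half of the universe contains only $O(\log n)$ of the sets.
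The matrix $P$ is a~random subset of the disjoint pairs, so it takes $\Omega(n^2)$ bits to describe.
Row $b$ of $Q$ consists of $\Theta(n/\log^2 n)$ blocks, each spelling out $F_b$ and its own position.

Consider one block, and follow a~row of $Q$ on its way to a~row of $PQ$.
At some union, the accumulated subset of the universe grows from at most half to more than half.
Before this union, only $O(\log n)$ rows of $Q$ fit in the subset.
After it, only $O(\log n)$ rows of $P$ are compatible with the subset.
The strings alone thus locate a~small submatrix of $P$, however often the union is repeated.
This lets us describe all of $P$ with $O(\log n)$ bits per gate ending inside the block, and $O(\log^2 n)$ bits per distinct union spanning it.
Hence every block is expensive.
These expenses add up, as a~gate ends in only one block and a~string spanning a~block reveals where it lies.
The order of the operations plays no role in this argument.

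Das, Koucký, and Saks also considered witnesses made of unions only, for which they obtained a~lower bound of $n^3/2^{O(\sqrt{\log n})}$.
A~much simpler encoding settles that case, and serves as a~warm-up.

\begin{restatable}{theorem}{unionthm}\label{thm:union}
  For witnesses with only input and union gates, the worst-case cost of an $n \times n$ Boolean product is $\Theta(n^3/\log n)$.
\end{restatable}

\begin{table}[!ht]
  \centering
  \begin{tabular}{llll}
    \toprule
    witnesses & previous lower bound & lower bound & upper bound \\
    \midrule
    unions only & $n^3/2^{O(\sqrt{\log n})}$ & $\Omega(n^3/\log n)$ & $O(n^3/\log n)$ \\
    structured & $n^{7/3}/2^{O(\sqrt{\log n})}$ & $\Omega(n^3/\log^3 n)$ & $n^3/(\log n)^{3-o(1)}$ \\
    general & nothing superquadratic & $\Omega(n^3/\log^3 n)$ & $n^3/(\log n)^{3-o(1)}$ \\
    \bottomrule
  \end{tabular}
  \caption{Worst-case cost of a~witness. The previous lower bounds are from~\cite{DKS18}, and the first upper bound is the Four Russians algorithm. The other bounds are proved in this paper.}
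  \label{tab:recap}
\end{table}

We stress that these theorems are about the model, and do not prove the conjecture for all combinatorial algorithms.
Our matrix $Q$ has only $O(\log^2 n)$ distinct columns, so an algorithm that merges equal columns multiplies by it quickly.
What \cref{cor:tight} does is locate the model among the known algorithms.
Witnesses can match the running time of Chan's algorithm~\cite{Chan15}, and they provably cannot match that of Yu's~\cite{Yu18} or of its successors.

\medskip

\textbf{Related work.}
The hard instances of~\cite{DKS18} come from Ruzsa--Szemerédi graphs~\cite{RS78}, in which many entries of the product have a~unique witnessing path.
We use neither these graphs nor unique paths.
We do borrow two ideas from~\cite{DKS18}: keeping each entry of a~template for $P$ with probability~$1/2$, and looking at the first gate on a~path that crosses a~threshold.
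Their threshold is on the number of rows united, while ours is on the number of ones in the data.
Bounding the number of unions by counting descriptions is Angluin's argument~\cite{Angluin76}.

Random sets of size about $\sqrt m$ in a~universe of size $m$ form the hard product distribution for \textsc{Set Disjointness} of Babai, Frankl, and Simon~\cite{BFS86}, and \cref{lem:sets} is a~simple form of their rectangle bound.
In the other direction, the splitting procedure behind \cref{thm:upper} adapts the divide-and-conquer scheme of Chan~\cite{Chan15}, and is close to the protocol of~\cite{BFS86} for product distributions.
\Cref{thm:upper} is a~statement on the existence of witnesses, and we do not claim a~faster algorithm.

Cubic lower bounds have long been known for monotone circuits computing the Boolean product~\cite{MG76,Paterson75}.
They do not apply here, since a~witness is tailored to one input and may reuse the result of a~union.

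\medskip

\textbf{Open questions and further work.}
A~small gap remains between \cref{thm:lower,thm:upper}.

\begin{question}
  Does every $n \times n$ Boolean product have a~witness of cost $O(n^3/\log^3 n)$?
\end{question}

Our matrix $P$ is obtained by counting, which suggests:

\begin{question}
  Is there an explicit family of matrices for which every witness has cost $n^{3-o(1)}$?
\end{question}

Finally, a~natural way to strengthen the model is to let it rearrange columns.

\begin{question}
  Suppose that, before the computation starts, any submatrix of $Q$ can be copied with its columns reordered, at a~cost equal to its number of entries.
  Is the worst-case cost still $n^{3-o(1)}$?
\end{question}

\subparagraph*{Organization of the paper.}
\Cref{sec:prelim} defines witnesses and their cost.
\Cref{sec:union} deals with witnesses made of unions only, and proves \cref{thm:union}.
In \cref{sec:lower}, we build the hard matrices and establish \cref{thm:lower}.
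The matching upper bound, \cref{thm:upper}, is shown in \cref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

We write $[i,j]$ for the set of integers between $i$ and $j$ inclusive, and $[n]$ for $[1,n]$.
An \emph{interval} is a~nonempty set of this form.
The logarithm $\log$ is in base~2.
Throughout, $n$ is assumed to be large enough, and $\lambda := \lceil \log n \rceil$.
The \emph{weight} of a~binary string is its number of ones.

Let $P$ and $Q$ be $n \times n$ Boolean matrices.
For $a \in [n]$, we set $\Gamma(a) := \{b \in [n] : P[a,b]=1\}$.
For a~nonempty $S \subseteq [n]$, we denote by $Q_S$ the bitwise OR of the rows of $Q$ indexed by~$S$.
Thus row $a$ of $PQ$ is $Q_{\Gamma(a)}$, unless $\Gamma(a)$ is empty.
For an interval $K \subseteq [n]$, we let $Q_S[K]$ be the substring of $Q_S$ at the positions of~$K$.
It is a~plain string of length $|K|$, and does not record~$K$.

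\subsection{Witnesses}

A~\emph{witness} for $PQ$ is a~directed acyclic graph whose vertices are called \emph{gates}.
Every gate $g$ has a~nonempty set $S(g) \subseteq [n]$ of rows, an interval $K(g) \subseteq [n]$ of columns, and the string $y(g) := Q_{S(g)}[K(g)]$.
There are four kinds of gates.
\begin{description}
  \item[input] The gate $g$ has no predecessor, $S(g)$ is a~singleton, and $K(g)=[n]$.
  \item[partition] It has one predecessor $h$, with $S(g)=S(h)$ and $K(g) \subseteq K(h)$.
  \item[union] It has two predecessors $h,h'$, with $K(g)=K(h)=K(h')$ and $S(g)=S(h) \cup S(h')$.
  \item[concatenation] It has two predecessors $h,h'$, with $S(g)=S(h)=S(h')$ and $K(g)=K(h) \cup K(h')$.
\end{description}
For every $a \in [n]$ with $\Gamma(a) \neq \emptyset$, there has to be an \emph{output gate} $g_a$ with $S(g_a)=\Gamma(a)$ and $K(g_a)=[n]$.
The witness is \emph{structured} if no union gate feeds a~partition gate, and no concatenation gate feeds a~partition or union gate.\footnote{In~\cite{DKS18}, structured witnesses are called \emph{correct}, and some degenerate concatenations of nested intervals are disallowed. Our lower bound permits them, and our upper bound only concatenates disjoint intervals.}

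The following is immediate from the definitions.

\begin{observation}\label{obs:back}
  Let $g$ be a~gate other than an input gate, $b \in S(g)$, and $j \in K(g)$.
  Then $g$ has a~predecessor $h$ with $b \in S(h) \subseteq S(g)$ and $j \in K(h)$.
  If $g$ is not a~union gate, then $S(h)=S(g)$.
\end{observation}

\subsection{Classes and cost}

The \emph{class} of a~union gate $g$ with predecessors $h,h'$ is the set of strings $\{y(g),y(h),y(h')\}$.
Note that $y(g)$ is the bitwise OR of the strings of the class, so two union gates of the same class have the same string.
The \emph{price} of a~class is the least weight of a~string in it.

For a~witness $\W$, we let $\gates(\W)$ be its number of gates, and $\price(\W)$ be the sum of the prices of the \emph{distinct} classes of its union gates.
The \emph{cost} of $\W$ is $\gates(\W)+\price(\W)$.
The \emph{worst-case cost} is the maximum, over all $n \times n$ matrices $P$ and $Q$, of the least cost of a~witness for $PQ$.

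\section{Witnesses made of unions only}\label{sec:union}

Here it suffices to make distinct sets of rows have distinct, heavy strings.

\unionthm*

\begin{proof}
  For the upper bound, split the rows of $Q$ into groups of size at most $\lfloor \frac12 \log n \rfloor$, and compute the union of every nonempty subset of every group.
  Each row of $PQ$ then takes one union per group.
  This uses $O(n^2/\log n)$ gates, and every class has price at most~$n$.

  For the lower bound, let $k := \lfloor n/2 \rfloor$.
  For $b \in [k]$, row $b$ of $Q$ is the $b$th unit vector of length $k$ followed by $n-k$ ones.
  The other rows are zero.
  We consider the $2^{nk}$ matrices $P$ with $\Gamma(a) \subseteq [k]$ for every~$a$.

  Given a~witness, keep only the gates from which an output gate is reachable.
  Their sets are contained in~$[k]$.
  Let $S_1,\ldots,S_c$ be the distinct sets of size at least two among them, by order of first appearance along a~topological order.
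  Each $S_i$ is the union of two sets that are singletons or come earlier in this list.
  Hence, if $c \le n^2$, the matrix $P$ is described by $O((c+n)\log n)$ bits: two pointers for each $S_i$, and one for each row of~$P$.
  So for some $P$, every witness has $c=\Omega(n^2/\log n)$.

  The strings $Q_{S_1},\ldots,Q_{S_c}$ are pairwise distinct, so the witness has at least $c$ classes among the kept gates.
  Each of them has price at least $n-k \ge n/2$.
\end{proof}

\section{Lower bound for general witnesses}\label{sec:lower}

This section is devoted to the proof of:

\lowerthm*

We set $m := 8\lambda^2$ and $t := 9\lambda$.

\subsection{The hard matrices}

Given subsets $F_1,\ldots,F_n$ of $[m]$, we define
\[
  D := \{(a,b) \in [n]^2 : F_a \cap F_b = \emptyset\}
  \quad\text{and}\quad
  \In(T) := \{b \in [n] : F_b \subseteq T\} \text{ for } T \subseteq [m].
\]

\begin{lemma}\label{lem:sets}
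  There are sets $F_1,\ldots,F_n \subseteq [m]$, each of size at most $2\lambda$, such that
  \begin{enumerate}
    \item\label{it:dense} $|D| \ge n^2/4$, and
    \item\label{it:spread} $|\In(T)| < t$ for every $T \subseteq [m]$ with $|T| \le m/2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Independently for each $b \in [n]$, let $F_b$ be the set of values of $2\lambda$ independent uniform draws from~$[m]$.

  For $a \neq b$, the sets $F_a$ and $F_b$ intersect with probability at most $(2\lambda)^2/m=1/2$.
  Hence $\mathbb E[|D|] \ge n(n-1)/2 \ge 3n^2/8$.
  Let $p$ be the probability that the first item holds.
  As $|D| \le n^2$, we have $3/8 \le p+(1-p)/4$, so $p \ge 1/6$.

  For a~fixed $T$ of size at most $m/2$ and $t$ fixed distinct indices, the $t$ corresponding sets are all contained in $T$ with probability at most $2^{-2\lambda t}$.
  By the union bound, the second item fails with probability at most
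  \[
    2^m \cdot n^t \cdot 2^{-2\lambda t} \;\le\; 2^{m-\lambda t} \;=\; 2^{-\lambda^2} \;<\; \tfrac16 .
  \]
  Thus both items hold with positive probability.
\end{proof}

We fix such sets for the rest of the section.
A~matrix $P$ is \emph{admissible} if $P[a,b]=1$ implies $(a,b) \in D$.
There are at least $2^{n^2/4}$ admissible matrices.

We now define~$Q$.
Let $M := \lambda+m$, $\beta := 3M+1$, and $N := \lfloor n/\beta \rfloor$, so that $N=\Theta(n/\lambda^2)$.
For $i \in [0,N-1]$ and $T \subseteq [m]$, let $x_1 \ldots x_M$ be the $\lambda$-bit binary expansion of $i$ followed by the characteristic vector of~$T$.
We set
\[
  \block(i,T) := 1^M \; 0x_1 \; 0x_2 \; \ldots \; 0x_M \; 0 ,
\]
a~string of length~$\beta$.
Row $b$ of $Q$ is
\[
  \block(0,F_b) \; \block(1,F_b) \; \ldots \; \block(N-1,F_b) \; 0^{n-N\beta}.
\]
The intervals $J_i := [i\beta+1,(i+1)\beta]$ for $i \in [0,N-1]$ are called the \emph{blocks}.

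The \emph{shadow} of a~gate $g$ is $T(g) := \bigcup_{b \in S(g)} F_b$.
All the rows of $Q$ agree outside of the characteristic vectors, and $S(g)$ is nonempty.
Therefore
\begin{equation}\label{eq:format}
  Q_{S(g)}[J_i] = \block(i,T(g)) \quad \text{for every } i \in [0,N-1].
\end{equation}

\begin{lemma}\label{lem:locate}
  Let $g$ be a~gate such that $K(g)$ contains exactly $k \ge 1$ blocks.
  Then $y(g)$ has weight at least $kM$.
  Furthermore, $K(g)$ and $T(g)$ are determined by the string $y(g)$.
\end{lemma}

\begin{proof}
  Each block contributes its prefix $1^M$ to the weight.

  By \eqref{eq:format}, every maximal run of ones in $Q_{S(g)}$ either has length~1 or is the prefix $1^M$ of a~block.
  Consider the first occurrence of $1^M$ in $y(g)$.
  It is the prefix of the first block $J_i$ that starts in $K(g)$.
  As $K(g)$ contains some block, it contains all of~$J_i$.
  The next $2M$ symbols of $y(g)$ thus give $i$ and $T(g)$.
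  The index $i$ and the position of this occurrence in $y(g)$ give $\min K(g)$, and the length of $y(g)$ is $|K(g)|$.
\end{proof}

\subsection{The load of a block}

Let $\W$ be a~witness for $PQ$, and $i \in [0,N-1]$.
A~gate $g$ is \emph{active} at $J_i$ if $K(g)$ contains the first column of~$J_i$.
An active union gate is \emph{wide} at $J_i$ if $J_i \subseteq K(g)$, and \emph{narrow} at $J_i$ otherwise.
Let $s_i$ be the number of narrow gates at $J_i$, and $c_i$ be the number of distinct classes of wide gates at~$J_i$.
The \emph{load} of $J_i$ is $s_i+\lambda c_i$.

\begin{lemma}\label{lem:load}
  The sum of the loads of all blocks is at most $\gates(\W)+\price(\W)/\lambda$.
\end{lemma}

\begin{proof}
  If $g$ is narrow at $J_i$, then $\max K(g) \in J_i$.
  So a~gate is narrow at one block at most, and $\sum_i s_i \le \gates(\W)$.

  Consider now a~class counted in some~$c_i$.
  All its gates have the same string.
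  By \cref{lem:locate}, those that are wide at some block all have the same interval~$K$.
  If $K$ contains exactly $k$ blocks, the class is thus counted in exactly $k$ of the numbers~$c_i$.
  The two predecessors of such a~gate also have interval $K$, so by \cref{lem:locate} again, the class has price at least $kM \ge k\lambda^2$.
  Summing over these classes, $\lambda^2 \sum_i c_i \le \price(\W)$.
\end{proof}

\subsection{Describing a matrix from one block}

We now show that a~single block of small load yields a~short description of~$P$.

\begin{lemma}\label{lem:encoding}
  At most $2^{n^2/8}$ admissible matrices $P$ are such that $PQ$ has a~witness in which some block has load at most $n^2/(2000\lambda)$.
\end{lemma}

\begin{proof}
  Fix an admissible $P$, a~witness for $PQ$, and a~block $J_i$ of load at most $n^2/(2000\lambda)$.
  The words active, wide, and narrow refer to this block, and we write $s := s_i$ and $c := c_i$.
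  We will encode $P$ in at most $n^2/8$ bits, for a~decoder that only knows $n$ and $F_1,\ldots,F_n$.

  A~gate $g$ is \emph{light} if $|T(g)| \le m/2$, and \emph{heavy} otherwise.
  Input gates are light, since $2\lambda \le m/2$.
  A~\emph{border pair} is a~pair $(g,h)$ where $g$ is a~heavy active union gate and $h$ is a~light predecessor of~$g$.
  We set $I(g) := \{a \in [n] : S(g) \subseteq \Gamma(a)\}$.
  By definition, $P$ is all ones on $I(g) \times S(h)$.

  \begin{claim}\label{clm:small}
    For every border pair $(g,h)$, we have $I(g) \subseteq \In([m] \setminus T(g))$ and $S(h) \subseteq \In(T(h))$.
    Both $\In([m] \setminus T(g))$ and $\In(T(h))$ have fewer than $t$ elements.
  \end{claim}
  \begin{claimproof}
    Let $a \in I(g)$.
    As $P$ is admissible, $F_a$ is disjoint from $F_b$ for every $b \in S(g)$, hence from $T(g)$.
    The second inclusion follows from the definition of $T(h)$.
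    Finally, $[m] \setminus T(g)$ and $T(h)$ have size at most $m/2$, so \cref{lem:sets} applies to them.
  \end{claimproof}

  \begin{claim}\label{clm:cover}
    If $P[a,b]=1$ and $|\Gamma(a)| \ge t$, then $(a,b) \in I(g) \times S(h)$ for some border pair $(g,h)$.
  \end{claim}
  \begin{claimproof}
    The output gate $g_a$ is active.
    It is heavy by \cref{lem:sets}, as $\Gamma(a) \subseteq \In(T(g_a))$.
    Applying \cref{obs:back} repeatedly with the first column of $J_i$, we walk backward from $g_a$ to an input gate, through active gates whose sets contain $b$ and are contained in $\Gamma(a)$.
    The walk ends at a~light gate.
    Let $h$ be its first light gate, and $g$ be the gate visited just before.
    Then $S(h) \neq S(g)$, so $g$ is a~union gate and $(g,h)$ is a~border pair.
    Moreover $b \in S(h)$ and $a \in I(g)$.
  \end{claimproof}

  For each of the $c$ classes of wide gates, we choose one wide gate of that class as its \emph{representative}.

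  \begin{claim}\label{clm:rep}
    Let $g$ be a~wide gate, and $g^*$ be the representative of its class.
    Then $T(g)=T(g^*)$.
    If $(g,h)$ is a~border pair, there is a~border pair $(g^*,h^*)$ with $T(h^*)=T(h)$.
  \end{claim}
  \begin{claimproof}
    The intervals of $g$, $g^*$, and their predecessors all contain~$J_i$.
    By \cref{lem:locate}, two of these gates with the same string have the same shadow.
    Since $y(g)=y(g^*)$, we get $T(g)=T(g^*)$.
    The string $y(h)$ belongs to the class, so it is the string of $g^*$ or of a~predecessor $h^*$ of~$g^*$.
    The former is impossible, as $h$ is light and $g^*$ is heavy.
    Hence $T(h^*)=T(h)$, and $(g^*,h^*)$ is a~border pair.
  \end{claimproof}

  Next we form a~list $\mathcal L$ of subsets of~$[m]$.
  It starts with $F_1,\ldots,F_n$, continues with the shadows of the $c$ representatives, and ends with the shadows of the $s$ narrow gates, taken along a~topological order of the witness.
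  Its length is $n+c+s \le n^2$, so a~position in $\mathcal L$ fits in $2\lambda$ bits.

  \begin{claim}\label{clm:list}
    For every narrow gate $g$, the shadows of both predecessors of $g$ appear in $\mathcal L$ before the entry of~$g$.
  \end{claim}
  \begin{claimproof}
    Let $h$ be a~predecessor of~$g$.
    It has the same interval as $g$, so it is active.
    By \cref{obs:back}, we can walk backward from $h$ through active gates with the same set, until we are at an input or union gate~$h'$ (possibly $h'=h$).
    Then $T(h)=T(h')$.
    If $h'$ is an input gate, its shadow is some~$F_b$.
    If it is wide, its shadow is that of a~representative, by \cref{clm:rep}.
    If it is narrow, it precedes $g$ in the topological order.
  \end{claimproof}

  \subparagraph*{Encoding.}
  We write down $s$ and $c$ in $4\lambda$ bits, followed by five fields.
  \begin{enumerate}
    \item For each representative, the shadows of its two predecessors.
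      This takes $2mc$ bits.
    \item For each narrow gate, the positions in $\mathcal L$ given by \cref{clm:list} for its two predecessors.
      This takes $4\lambda s$ bits.
    \item For each border pair $(g,h)$ where $g$ is narrow, the set $I(g)$ as a~subset of $\In([m] \setminus T(g))$, and the set $S(h)$ as a~subset of $\In(T(h))$.
      By \cref{clm:small}, this takes at most $4ts$ bits.
    \item For each border pair $(g,h)$ where $g$ is a~representative, the submatrix of $P$ with rows $\In([m] \setminus T(g))$ and columns $\In(T(h))$.
      By \cref{clm:small}, this takes at most $2t^2c$ bits.
    \item For each $a \in [n]$, the size and the elements of $\Gamma(a)$ if $|\Gamma(a)|<t$, and a~blank otherwise.
      This takes $O(n\lambda^2)$ bits.
  \end{enumerate}
  The total length is at most
  \[
    (2m+2t^2)\,c + (4\lambda+4t)\,s + O(n\lambda^2)
    \;=\; 178\lambda^2 c + 40\lambda s + O(n\lambda^2)
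    \;\le\; 178\lambda\,(s+\lambda c) + O(n\lambda^2).
  \]
  As $s+\lambda c \le n^2/(2000\lambda)$, this is at most $n^2/8$ for $n$ large enough.
  We pad the code with zeros to length exactly $\lfloor n^2/8 \rfloor$.

  \subparagraph*{Decoding.}
  The shadow of a~union gate is the union of the shadows of its predecessors.
  So the first two fields let the decoder rebuild $\mathcal L$ from left to right.
  It then knows the shadows of every narrow gate, of every representative, and of their predecessors.
  In particular it knows which of these gates and predecessors form border pairs, as well as the corresponding sets $\In(\cdot)$, so it can parse the third and fourth fields.
  It outputs the matrix whose ones are those of the rectangles $I(g) \times S(h)$ of the third field, of the submatrices of the fourth field, and of the rows of the fifth field.

  Each of these is a~one of~$P$.
  Conversely, let $P[a,b]=1$.
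  If $|\Gamma(a)|<t$, this entry is given by the fifth field.
  Otherwise, by \cref{clm:cover}, it lies in $I(g) \times S(h)$ for a~border pair $(g,h)$.
  If $g$ is narrow, the entry is given by the third field.
  If $g$ is wide, then by \cref{clm:small,clm:rep} it lies in one of the submatrices of the fourth field.
  Hence the decoder outputs $P$, and distinct matrices receive distinct codes.
\end{proof}

\begin{proof}[Proof of \cref{thm:lower}]
  There are at least $2^{n^2/4}$ admissible matrices.
  By \cref{lem:encoding}, there is thus an admissible $P$ such that in every witness $\W$ for $PQ$, all $N$ blocks have load greater than $n^2/(2000\lambda)$.
  By \cref{lem:load},
  \[
    \gates(\W)+\frac{\price(\W)}{\log n}
    \;\ge\; \gates(\W)+\frac{\price(\W)}{\lambda}
    \;\ge\; \frac{N n^2}{2000\lambda}
    \;=\; \Omega\!\left(\frac{n^3}{\log^3 n}\right). \qedhere
  \]
\end{proof}

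The proof shows that a~uniformly random admissible matrix is hard with probability at least $1-2^{-n^2/8}$.

\section{Structured witnesses saving three logarithmic factors}\label{sec:upper}

We finally show that the construction of \cref{sec:lower} cannot be carried out with much shorter blocks.
We set
\[
  d := \left\lfloor \frac{\log n}{40 \log\log n} \right\rfloor, \qquad
  \ell := d^2, \qquad
  \varepsilon := \frac{1}{\log^3 n}, \qquad
  \gamma := \left\lfloor \frac{\log n}{10} \right\rfloor .
\]
Observe that $\ell \le \log^2 n$ and $(\log^4 n)^d \le n^{1/10}$.

Fix matrices $P,Q$ and an interval $K$ of at most $\ell$ columns.
For a~set $X$ of rows of $Q$, let $U(X)$ be the set of columns of $K$ in which some row of $X$ has a~one.
Given $a \in [n]$ and $Y := \Gamma(a) \cap X$, we say that $a$ is \emph{sparse} on $X$ if $|Y| \le \varepsilon |X|$, and that $a$ \emph{saturates} $X$ if $|U(X) \setminus U(Y)| < d$.

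\begin{lemma}\label{lem:split}
  The rows of $Q$ can be partitioned into at most $n^{1/10}$ parts such that for every part $X$ and every $a \in [n]$, either $a$ is sparse on $X$ or $a$ saturates~$X$.
\end{lemma}

\begin{proof}
  We start with a~single part.
  As long as some $a$ and some part $X$ violate the conclusion, we replace $X$ by its \emph{left child} $X \setminus \Gamma(a)$ and its \emph{right child} $X \cap \Gamma(a)$.
  The left child has fewer than $(1-\varepsilon)|X|$ elements.
  The right child $Y$ satisfies $|U(Y)| \le |U(X)|-d$.
  Both are nonempty, so the process ends, and defines a~full binary tree whose leaves are the final parts.

  Neither $|X|$ nor $|U(X)|$ increases along a~root-to-leaf path.
  Such a~path thus makes at most $\ell/d=d$ right steps, and at most $r := \lfloor (\ln n)/\varepsilon \rfloor$ left steps.
  By induction on $r+d$ and Pascal's rule, a~full binary tree with this property has at most $\binom{r+d}{d} \le (r+1)^d$ leaves.
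  As $r+1 \le \log^4 n$, there are at most $n^{1/10}$ parts.
\end{proof}

The point is that, on a~given part, the saturating rows of $P$ produce very few distinct strings.

\begin{lemma}\label{lem:interval}
  There is a~circuit of cost $O(n^2/\log n)$, made of input gates, partition gates fed by input gates, and union gates, that contains a~gate with set $\Gamma(a)$ and interval $K$ for every $a$ with $\Gamma(a) \neq \emptyset$.
\end{lemma}

\begin{proof}
  We take the partition of \cref{lem:split}, and split each part further into \emph{groups} of at most $\gamma$ rows.
  This can be done with at most $n/\gamma+n^{1/10}$ groups in total.

  \subparagraph*{Construction.}
  We restrict every row of $Q$ to $K$ by a~partition gate.
  For every nonempty subset of every group, we create a~\emph{table gate} with that set.
  Singletons are already available, and each larger subset takes one union of two smaller ones.
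  There are $O(n 2^\gamma)=O(n^{11/10})$ table gates.

  Consider $a \in [n]$ and a~part $X$ such that $Y := \Gamma(a) \cap X$ is nonempty.
  We build a~gate with set $Y$ as follows.
  \begin{itemize}
    \item If $a$ is sparse on $X$, we unite the rows of $Y$ one by one.
    \item Otherwise $a$ saturates~$X$.
      We pick a~nonempty $Y_0 \subseteq Y$ of size at most $\ell$ with $U(Y_0)=U(Y)$, and unite its rows one by one.
      Then, for each group $G$ meeting $Y$ in turn, we unite the current gate with the table gate of $Y \cap G$.
      We call the gates of this last phase \emph{idle}, as they leave the string unchanged.
  \end{itemize}
  Finally, for each $a$, we unite the gates obtained for the different parts.

  \subparagraph*{Cost.}
  We first count the gates that are not idle.
  The sparse cases use at most $\sum_{a} \sum_X \varepsilon |X| = \varepsilon n^2$ gates.
  The input gates, the partition gates, the table gates, the sets $Y_0$, and the final unions account for $O(n^{11/10}\ell)$ gates.
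  Every class has price at most $\ell$, so all these gates and their classes cost
  \[
    O\big((\varepsilon n^2+n^{11/10}\ell)\,\ell\big) = O(n^2/\log n).
  \]

  There is at most one idle gate for each $a$ and each group, hence $O(n^2/\log n)$ idle gates.
  The class of an idle gate is $\{u,v\}$, where $u$ is the characteristic vector of $U(Y)$ and $v$ is the string of a~table gate.
  The table gate determines the part~$X$.
  Given $X$, the string $u$ is determined by $U(X) \setminus U(Y)$, a~subset of $K$ with fewer than $d$ elements.
  There are at most $(\ell+1)^d \le n^{1/10}$ such subsets.
  The idle gates thus have $O(n^{6/5})$ classes, of total price $O(n^{6/5}\ell)=O(n^2/\log n)$.
\end{proof}

It remains to put the intervals together.

\upperthm*

\begin{proof}
  Split the columns into $\lceil n/\ell \rceil$ intervals of size at most $\ell$, and apply \cref{lem:interval} to each of them.
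  For each $a$ with $\Gamma(a) \neq \emptyset$, concatenate from left to right the gates with set $\Gamma(a)$ obtained on these intervals.
  This adds at most $n\lceil n/\ell \rceil$ gates, and results in a~structured witness for~$PQ$.
  Its cost is
  \[
    O\!\left(\frac{n}{\ell} \cdot \frac{n^2}{\log n}\right)
    = O\!\left(\frac{n^3 (\log\log n)^2}{\log^3 n}\right). \qedhere
  \]
\end{proof}

\end{document}
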